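# The shuffle-word-embedding conjecture: true for pairs, false for triples

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the shuffle-word-embedding conjecture of Pascoe and Woerdeman. For any two self-adjoint elements $a,b$ of a tracial von Neumann algebra, the distributions of all real combinations $sa+tb$ are simultaneously approximated by those of a single pair of $n\times n$ Hermitian matrices. The error in each moment is $O(n^{-1/2}\log^{3/2}n)$. We show that the analogous statement for three operators is false. We also characterize the Fuglede–Kadison determinants of positive ternary pencils, and prove a transfer principle for unitary-orbit inequalities.

## 1. Introduction

A *tracial algebra* $(M,\tau)$ is a von Neumann algebra with a faithful normal tracial state. The *law* of a self-adjoint element is its spectral distribution under $\tau$. We write $\operatorname{tr}$ for the normalized matrix trace and $\Delta(x)=\exp\tau(\log|x|)$ for the Fuglede–Kadison determinant. On $M_n(\mathbb C)$, $\Delta=|\det|^{1/n}$.

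Let $S_{j,k}(a,b)$ be the coefficient of $s^jt^k$ in $(sa+tb)^{j+k}$, that is, the sum of all words with $j$ letters $a$ and $k$ letters $b$. Since Connes' embedding conjecture is false [JNVWY], traces of individual words cannot always be simultaneously approximated by matrices. Pascoe and Woerdeman [PW] formulated the following restricted version; see also [Di].

**Shuffle-word-embedding conjecture.** *For self-adjoint contractions $a,b$ in a $\mathrm{II}_1$ factor, $N\in\mathbb N$ and $\varepsilon>0$, there are Hermitian matrix contractions $A,B$ such that*
$$|\tau S_{j,k}(a,b)-\operatorname{tr}S_{j,k}(A,B)|<\varepsilon\qquad(j+k\le N).$$

It arose from the question whether the functions $\Delta(\sum x_ja_j)$ of scalar variables $x_j$ are limits of their matrix counterparts.

### Previous results

- Dinh [Di] obtained the approximation for one fixed $k\in\{1,2,4\}$, and for one fixed odd $k$ without the norm bound on $B$. The matrices depend on $k$.
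- Pascoe and Woerdeman observed that their conjecture implies the Bessis–Moussa–Villani (BMV) inequalities $\tau S_{j,k}(a,b)\ge0$ for $a,b\ge0$. Păunescu, Rădulescu and Thom [PRT] recently proved this consequence directly, by extending Heinävaara's tracial joint spectral measure [He].
- Bercovici, Collins, Dykema, Li and Timotin [BCDLT] proved Horn's inequalities in all finite factors. With [BL], this gives matrix approximation of the laws of the three elements $a$, $b$, $a+b$.
- With matrix coefficients in place of the scalars $s,t$, the approximation problem is equivalent to Connes' problem, by Collins and Dykema [CD].

### New results

Put $\varepsilon_n=(\log n)^{3/2}/\sqrt n$. Throughout, $C$ denotes an absolute constant whose value may change.

**Theorem A.** *Let $a,b$ be self-adjoint contractions in a tracial algebra. For every $n\ge2$ there are Hermitian contractions $A,B\in M_n(\mathbb C)$ such that*
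$$|\tau S_{j,k}(a,b)-\operatorname{tr}S_{j,k}(A,B)|\le C\,12^{j+k}\varepsilon_n\qquad\text{for all }j,k\ge0.$$
*In particular, the shuffle-word-embedding conjecture is true.*

Rescale $a$ and $b$ affinely and pass to a *matrix ultraproduct*, meaning a tracial ultraproduct of matrix algebras. This gives an exact statement.

**Corollary 1.** *For self-adjoint $a,b$ in a tracial algebra, there are self-adjoint $a',b'$ in a matrix ultraproduct such that $sa+tb$ and $sa'+tb'$ have the same law for all $s,t\in\mathbb R$. The matrices representing $a',b'$ can be taken with spectra in the convex hulls of the spectra of $a,b$, respectively.*

With Stahl's matrix theorem [St, LS], Corollary 1 recovers the BMV inequalities of [PRT]. With [BL], it recovers the Horn inequalities of [BCDLT]. Neither [PRT] nor [BCDLT] is used below.

A *partition of unity* is a tuple of positive elements with sum $1$. Let $\mathbb H=\{z\in\mathbb C:\operatorname{Re}z>0\}$. A function $u$ on $\mathbb C^3$ is *log-homogeneous* if $u(\lambda z)=u(z)+\log|\lambda|$ for $\lambda\ne0$.

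**Theorem B.** *For $F:(0,\infty)^3\to(0,\infty)$, the following are equivalent.*

1. *$F$ is a locally uniform limit of functions $\det(x_1A_1+x_2A_2+x_3A_3)^{1/n}$, with $(A_j)$ a partition of unity in $M_n(\mathbb C)$.*
2. *$F(x)=\Delta(x_1a_1+x_2a_2+x_3a_3)$ for a partition of unity in some tracial algebra.*
3. *$F(1,1,1)=1$, and $\log F$ extends to a log-homogeneous plurisubharmonic function on $\mathbb C^3$ that is pluriharmonic on $\mathbb H^3$.*

The number of variables in both theorems is optimal.

**Theorem C.** *There are self-adjoint $a,b,c$ in a tracial algebra for which no sequence of triples of Hermitian matrices satisfies*
$$\operatorname{tr}\big((rX_n+sY_n+tZ_n)^m\big)\to\tau\big((ra+sb+tc)^m\big)\qquad(r,s,t\in\mathbb R,\ m\ge1).\tag{1}$$
*One can take $b,c$ to be projections, and $a$ to have finite spectrum and commute with $c$. Moreover, the implication $2\Rightarrow1$ of Theorem B fails in four variables.*

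The last theorem transfers operator inequalities, with an error that is small in operator norm.

**Theorem D.** *Fix continuous $f_1,\dots,f_k:\mathbb R\to\mathbb R$, real numbers $s_j,t_j$, and intervals $I,J$. Suppose that for all $n$ and all Hermitian $A,B\in M_n(\mathbb C)$ with spectra in $I,J$, respectively, there are unitaries $U_j$ with*
$$\sum_j U_jf_j(s_jA+t_jB)U_j^*\ge0.$$
*Let $M$ be a tracial algebra with separable predual, let $a,b\in M$ be self-adjoint with spectra in $I,J$, and let $\varepsilon>0$. Then there are unitaries $u_j\in M$ with*
$$\sum_j u_jf_j(s_ja+t_jb)u_j^*\ge-\varepsilon 1.$$

### Method

Bourin and Hiai [BH] carry matrix inequalities to arbitrary finite von Neumann algebras by comparing spectral scales and unitary orbits, so that no approximation of joint moments is needed. They treat $\Delta$ as an *anti-norm*: a homogeneous, concave, unitarily invariant functional on the positive cone.

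The restriction of $\Delta$ to the positive part of $\operatorname{span}\{1,a,b\}$ records the spectral scales of all $sa+tb$. We therefore approximate this restriction, and recover matrices from the approximation. In complex variables, we work with condition 3 of Theorem B. Hörmander's $L^2$ estimate turns that condition into zero-free polynomials, and in two variables such polynomials are determinants.

The use of $L^2$ estimates to produce polynomials whose zeros avoid a compact set is familiar from Duval and Sibony [DS]. The Cayley-transform computation in Section 4 is as in Knese [Kn, §4]. Theorem D combines Corollary 1 with the unitary-orbit and measurable-selection method of [BH].

## 2. Preliminaries

Let $\mathbb D$ be the open unit disc and $\mathbb T$ the unit circle. Write $|w|_\infty=\max(|w_1|,|w_2|)$ and $\|X\|_1=\operatorname{tr}|X|$. We abbreviate "plurisubharmonic" to "psh". Theorems A and B rest on two published results.

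**Hörmander's theorem** [Hö, Theorem 4.4.2]. *Let $\varphi$ be psh on $\mathbb C^2$, and let $g$ be a $\bar\partial$-closed $(0,1)$-form with $\int|g|^2e^{-\varphi}<\infty$. Then $\bar\partial h=g$ has a solution with*
$$\int|h|^2e^{-\varphi}(1+|w|^2)^{-2}\le\int|g|^2e^{-\varphi}.$$

**Determinantal representation** [GKVW]. *Let $p(w_1,w_2)$ be a polynomial of degree at most $n$ in each variable, with $p(0)=1$ and no zeros in $\mathbb D^2$. Then there is a contraction $K\in M_{2n}(\mathbb C)$ with*
$$p(w)=\det(1-KW),\qquad W=w_1E+w_2(1-E),\quad E=1_n\oplus0_n.\tag{2}$$

The result is stated in [GKVW] for the exact bidegree. Padding $K$ with zeros gives the form above.

The next fact is due to Brown [Br].

**Lemma 2.** *If $T:\mathbb C^d\to M$ is linear, then $\log\Delta(T(z))$ is psh, and it is pluriharmonic where $T(z)$ is invertible.*

*Proof.* On a complex line write $T=T_0+\zeta T_1$. For $\eta>0$,
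$$\partial_\zeta\partial_{\bar\zeta}\,\tau\log(T^*T+\eta)=\eta\,\tau\big((T^*T+\eta)^{-1}T_1^*(TT^*+\eta)^{-1}T_1\big)\ge0.$$
So $\log\Delta(T)$ is a decreasing limit of psh functions. Where $T$ is invertible, the computation is also valid with $\eta=0$. ∎

We use the following standard properties of matrix ultraproducts. They embed in an ultrapower $R^\omega$ of the hyperfinite $\mathrm{II}_1$ factor. Their nonzero corners are matrix ultraproducts. Partitions of unity lift to matrix partitions of unity, and partitions into projections lift to partitions into projections. Finally, $\Delta$ passes to the ultralimit along bounded sequences with uniformly bounded inverses.

## 3. Zero-free polynomial approximation

**Lemma 3.** *Let $v$ be psh on $\mathbb C^2$ and pluriharmonic on $\mathbb D^2$. Assume that $v(0)=0$ and that, for some $c$,*
$$v(w)\le c+\log^+|w_1|+\log^+|w_2|.$$
*Let $0<\delta\le1/6$ and $r=1-3\delta$. There is a positive integer $\ell\le C\delta^{-1}\log(1/\delta)$, depending only on $\delta$, with the following property. For every integer $m\ge1$ there is a polynomial $p$ of degree at most $m+\ell$ in each variable such that $p(0)=1$ and*
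$$\big|\log|p(w)|-m\,v(rw)\big|\le\log3\qquad(w\in\mathbb D^2).$$
*In particular, $p$ has no zeros in $\mathbb D^2$.*

*Proof.* Write $v=\operatorname{Re}f$ on $\mathbb D^2$, with $f$ holomorphic and $f(0)=0$. Put $\rho=1-2\delta$ and $R=1-\delta$. Choose $\chi\in C_c^\infty(\mathbb D^2)$ equal to $1$ on $R\mathbb D^2$, with $|\bar\partial\chi|\le C/\delta$. Set
$$g=\bar\partial(\chi e^{mf})=e^{mf}\bar\partial\chi,\qquad \varphi=2mv+2\ell\log\max(|w_1|,|w_2|,\rho),$$
where $\chi e^{mf}$ is extended by zero and $\ell$ is chosen below.

The weight $\varphi$ is psh. On the support of $g$ we have $|e^{mf}|^2=e^{2mv}$ and $|w|_\infty\ge R$. Hörmander's theorem therefore gives $h$ with $\bar\partial h=g$ and
$$\int_{\mathbb C^2}|h|^2e^{-\varphi}(1+|w|^2)^{-2}\le C\delta^{-2}R^{-2\ell}.\tag{3}$$
The function $P=\chi e^{mf}-h$ is entire.

*Degree.* Outside $\mathbb D^2$ we have $P=-h$. By (3) and the growth bound on $v$,
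$$\int_{\mathbb C^2}|P|^2\prod_{j=1}^2(1+|w_j|^2)^{-(m+\ell+2)}<\infty.$$
By Parseval's identity on tori, each monomial occurring in $P$ is square integrable for this weight. Hence both of its exponents are at most $m+\ell$.

*Approximation.* On $\rho\mathbb D^2$ the function $he^{-mf}=1-Pe^{-mf}$ is holomorphic, and $e^{-\varphi}=|e^{-mf}|^2\rho^{-2\ell}$. So (3) gives
$$\int_{\rho\mathbb D^2}|1-Pe^{-mf}|^2\le C\delta^{-2}(\rho/R)^{2\ell}\le C\delta^{-2}e^{-2\ell\delta}.$$
The mean value inequality on bidiscs of radius $\delta$ yields
$$|1-Pe^{-mf}|^2\le C\delta^{-6}e^{-2\ell\delta}\qquad\text{on }r\mathbb D^2.$$
Choose the least $\ell\ge1$ for which the right side is at most $1/4$. Then $\ell\le C\delta^{-1}\log(1/\delta)$, and $1/2\le|Pe^{-mf}|\le3/2$ on $r\mathbb D^2$. Take $p(w)=P(rw)/P(0)$. ∎

## 4. From polynomials to Hermitian pencils

**Proposition 4.** *Let $u$ be log-homogeneous and psh on $\mathbb C^3$. Suppose that $\Phi(z_1,z_2)=u(z_1,z_2,1)$ is pluriharmonic on $\mathbb H^2$, and that*
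$$\Phi(z,z)=\int\log|z+it|\,d\mu(t)\qquad(z\in\mathbb H)$$
*for a probability measure $\mu$ on $[-1,1]$. There is an absolute constant $n_0$ such that, for every $n\ge n_0$, there are Hermitian contractions $A,B\in M_n(\mathbb C)$ satisfying*
$$\Big|\log\Delta\Big(z_1\frac{1+A}2+z_2\frac{1-A}2+iB\Big)-\Phi(z_1,z_2)\Big|\le C\varepsilon_n\max_{j=1,2}\frac{|1+z_j|^2}{\operatorname{Re}z_j}\tag{4}$$
*on $\mathbb H^2$.*

*Proof.* **Step 1: a contraction.** Define
$$v(w)=u\big((1+w_1)(1-w_2),\ (1-w_1)(1+w_2),\ (1-w_1)(1-w_2)\big)-\Phi(1,1).$$
This function is psh on $\mathbb C^2$. Since $u$ is log-homogeneous and bounded above on the unit sphere, $v$ has the growth required in Lemma 3. For $w\in\mathbb D^2$ and $z_j=(1+w_j)/(1-w_j)\in\mathbb H$,
$$v(w)=\Phi(z_1,z_2)-\Phi(1,1)+\log|1-w_1|+\log|1-w_2|.\tag{5}$$
Thus Lemma 3 applies. Write $v=\operatorname{Re}f$ on $\mathbb D^2$, with
$$f=-2\sum_{j\ge1}g_j/j,$$
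where $g_j$ is a homogeneous polynomial of degree $j$.

Take $p$ from Lemma 3 and represent it as in (2), with $K$ of size $2(m+\ell)$. The holomorphic function
$$\log p(w)-mf(rw)=-\sum_{j\ge1}\frac{\operatorname{Tr}(KW)^j-2mr^jg_j(w)}{j}$$
has real part bounded in modulus by $\log3$. Restricting to discs through the origin shows that each homogeneous term is bounded by $2\log3<3$. Hence
$$|\operatorname{Tr}(KW)^j-2mr^jg_j(w)|\le3j\qquad(|w|_\infty\le1).\tag{6}$$
Divide by $2m$, let $m\to\infty$, and then let $\delta\to0$. This shows that $|g_j|\le1$ on the closed bidisc.

Now fix $\delta=\sqrt{(\log n)/n}$ and $m=n-\ell$. We have $\ell/n\le C\delta$, so these choices are admissible for $n\ge n_0$. Also $\delta\le\delta\log(1/\delta)\le\varepsilon_n$. By (6), the contraction $K\in M_{2n}(\mathbb C)$ satisfies
$$|\operatorname{tr}(KW)^j-g_j(w)|\le\frac{3j}{2n}+\frac\ell n+3j\delta\le Cj\delta\qquad(|w|_\infty\le1).\tag{7}$$

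The map $\gamma(t)=(it-1)/(it+1)$ sends $[-1,1]$ bijectively onto the closed left half $\Gamma$ of $\mathbb T$. Let $\nu$ be the average of $\gamma_*\mu$ and the unit mass at $1$. It is supported on $\Lambda=\Gamma\cup\{1\}$. For $z=(1+\zeta)/(1-\zeta)$ we have
$$(1-\zeta)(z+it)=(1+it)(1-\zeta\gamma(t)).$$
So (5) gives $v(\zeta,\zeta)=2\int\log|1-\zeta\lambda|\,d\nu(\lambda)$. Therefore $g_j(1,1)=\nu_j:=\int\lambda^j\,d\nu$, and
$$|\operatorname{tr}K^j-\nu_j|\le Cj\delta.\tag{8}$$

**Step 2: $K$ is close to a unitary.** For $\zeta\in\mathbb D$ put $T=(1-\zeta K)^{-1}$. Since $TT^*\ge1/4$,
$$1+2\operatorname{Re}\sum_{j\ge1}\zeta^j\operatorname{tr}K^j=\operatorname{tr}\big(T^*(1-|\zeta|^2K^*K)T\big)\ge\tfrac14\operatorname{tr}(1-K^*K).$$
Fix once and for all a smooth probability density $\phi$ on $\mathbb T$ whose support is disjoint from $\Lambda$. Put $\zeta=\varrho\xi$ with $0<\varrho<1$, and integrate against $\phi(\xi)\,d\xi$. By (8),
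$$\tfrac14\operatorname{tr}(1-K^*K)\le\iint\frac{1-\varrho^2}{|1-\varrho\xi\lambda|^2}\,d\nu(\lambda)\,\phi(\xi)\,d\xi+C\delta\sum_{j\ge1}j|\hat\phi(j)|.$$
The set $\Lambda$ is invariant under complex conjugation, so $\xi\lambda$ stays away from $1$ in the double integral. That integral therefore tends to zero as $\varrho\uparrow1$, and we get $\operatorname{tr}(1-K^*K)\le C\delta$.

Write $K=V|K|$ with $V$ unitary. Then
$$\|K-V\|_1=\operatorname{tr}(1-|K|)\le C\delta,\qquad|\operatorname{tr}V^j-\nu_j|\le C\min(j\delta,1).$$

**Step 3: correcting the spectrum.** Let $\psi$ be a fixed continuous real function on $\mathbb T$ that is piecewise linear in the angle. Its Fourier coefficients are $O(j^{-2})$, so
$$\Big|\operatorname{tr}\psi(V)-\int\psi\,d\nu\Big|\le C_\psi\sum_{j\ge1}\frac{\min(j\delta,1)}{j^2}\le C'_\psi\,\varepsilon_n.\tag{9}$$

First take $\psi$ to be the arc distance to $\Lambda$. By (9), moving each eigenvalue of $V$ to a nearest point of $\Lambda$ has average displacement at most $C\varepsilon_n$. Call the resulting unitary $V'$.

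Next take a fixed $\psi$ with $\psi(1)=1$ and $\psi=0$ on $\Gamma$. It is Lipschitz, so (9) gives $|\operatorname{tr}\psi(V')-1/2|\le C\varepsilon_n$. Thus the multiplicity of the eigenvalue $1$ of $V'$ differs from $n$ by at most $Cn\varepsilon_n$.

Move at most $Cn\varepsilon_n$ eigenvalues between $\{1\}$ and $\Gamma$. We obtain a unitary $U$ with exactly $n$ eigenvalues equal to $1$, with $n$ eigenvalues in $\Gamma$, and with $\|K-U\|_1\le C\varepsilon_n$. Telescoping, (7) and homogeneity give
$$|\operatorname{tr}(UW)^j-g_j(w)|\le Cj\varepsilon_n|w|_\infty^j.\tag{10}$$
Summing the logarithmic series, we find
$$\Big|\frac1n\log|\det(1-UW)|-v(w)\Big|\le\frac{C\varepsilon_n}{1-|w|_\infty}\qquad(w\in\mathbb D^2).\tag{11}$$

**Step 4: compression.** Let $\mathcal K=\ker(U-1)^\perp$, which has dimension $n$. Relative to $\mathcal K\oplus\mathcal K^\perp$ we have $U=\gamma(B)\oplus1$ for a Hermitian contraction $B$. Thus $1-U=2G\oplus0$, where $G=(1+iB)^{-1}$.

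Let $A$ be the compression of $2E-1$ to $\mathcal K$. It is a Hermitian contraction. The compression of
$$Z=(1+W)(1-W)^{-1}=z_1E+z_2(1-E)$$
to $\mathcal K$ is $Z_{\mathcal K}=z_1\frac{1+A}2+z_2\frac{1-A}2$. The matrix
$$(1-UW)(1-W)^{-1}=1+(G\oplus0)(Z-1)$$
is block upper triangular, with diagonal blocks $G(Z_{\mathcal K}+iB)$ and $1$. Consequently,
$$\frac1n\log|\det(1-UW)|=\log\Delta(Z_{\mathcal K}+iB)-\log\Delta(1+iB)+\sum_{j=1}^2\log|1-w_j|.\tag{12}$$

It remains to compare the constant terms in (5) and (12). Fix a smooth real $\psi$ on $\mathbb T$ with $\psi(1)=0$ and $\psi(\gamma(t))=\log|1+it|$ for $|t|\le1$. By (10) at $w=(1,1)$,
$$|\log\Delta(1+iB)-\Phi(1,1)|=2\Big|\operatorname{tr}\psi(U)-\int\psi\,d\nu\Big|\le C\varepsilon_n.$$
Finally, $(1-|w_j|)^{-1}\le|1+z_j|^2/(2\operatorname{Re}z_j)$. Combining these estimates with (5), (11) and (12) proves (4). ∎

## 5. Proofs of Theorems A and B

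### Proof of Theorem A

For $n<n_0$, take $A=B=0$ and enlarge $C$. For $n\ge n_0$, put
$$u(z)=\log\Delta\Big(z_1\frac{1+a}2+z_2\frac{1-a}2+iz_3b\Big).$$
When $z_1,z_2\in\mathbb H$ and $z_3=1$, this operator has real part at least $\min(\operatorname{Re}z_1,\operatorname{Re}z_2)>0$, so it is invertible. By Lemma 2, Proposition 4 applies, with $\mu$ the law of $b$. Let $A,B$ be the resulting matrices.

Fix $s\in[-1,1]$. Let $\sigma$ be the law of $sA+B$ minus the law of $sa+b$. This signed measure is supported on $[-2,2]$. Put
$$h(z)=\int\log|z+it|\,d\sigma(t),\qquad H(z)=2\partial_zh(z)=\int\frac{d\sigma(t)}{z+it}.$$
Apply (4) at $(z+is,z-is)$, and use the symmetry $h(-\bar z)=h(z)$. This gives
$$|h(z)|\le C\varepsilon_n/|\operatorname{Re}z|\qquad(|z|\le5,\ \operatorname{Re}z\ne0).$$
The gradient estimate for harmonic functions, on the disc of radius $|\operatorname{Re}z|/2$ about $z$, yields
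$$|H(z)|\le C\varepsilon_n/(\operatorname{Re}z)^2\qquad(|z|=3,\ \operatorname{Re}z\neq0).$$

On the circle $|z|=3$ we have $|1+9/z^2|=\frac23|\operatorname{Re}z|$. Hence $(1+9/z^2)^2H(z)$ is bounded there by $C\varepsilon_n$. This function is holomorphic for $|z|>2$ and vanishes at infinity. By the maximum principle, $|H|\le C\varepsilon_n$ on $|z|=4$.

Since $H(z)=\sum_{m\ge0}(-i)^mz^{-m-1}\int t^m\,d\sigma$, Cauchy's estimate gives
$$\Big|\sum_{j=0}^ms^j\big(\operatorname{tr}S_{j,m-j}(A,B)-\tau S_{j,m-j}(a,b)\big)\Big|=\Big|\int t^m\,d\sigma\Big|\le C4^m\varepsilon_n.$$
This holds for all $s\in[-1,1]$. By Bernstein's growth inequality, a polynomial of degree at most $m$ that is bounded by $1$ on $[-1,1]$ is bounded by $(1+\sqrt2)^m\le3^m$ on $\mathbb T$. Its coefficients obey the same bound. The theorem follows. ∎

### Proof of Theorem B

The implication $1\Rightarrow2$ follows by taking an ultraproduct. The implication $2\Rightarrow3$ follows from Lemma 2, because $\sum z_ja_j$ is invertible for $z\in\mathbb H^3$.

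Assume condition 3. Let $u$ be the extension of $\log F$, and put $\mathbf1=(1,1,1)$. For $x\in\mathbb R^3$, consider the subharmonic function $z\mapsto u(z\mathbf1+ix)$.

Off the segment $-i[\min_j x_j,\max_j x_j]$, a single rotation takes all three numbers $z+ix_j$ into $\mathbb H$, so the function is harmonic there. At infinity it equals $\log|z|+u(\mathbf1+ix/z)=\log|z|+o(1)$. By the Riesz representation theorem,
$$u(z\mathbf1+ix)=\int\log|z+it|\,d\mu_x(t)\tag{13}$$
for a probability measure $\mu_x$ on $[\min_j x_j,\max_j x_j]$.

In particular, Proposition 4 applies to $u(z_1,z_2,z_2+iz_3)$. Passing to a matrix ultraproduct, we get self-adjoint contractions $a,b$ such that
$$\log\Delta\Big(z_1\frac{1+a}2+z_2\frac{1-a}2+ib\Big)=u(z_1,z_2,z_2+i)\qquad(z_1,z_2\in\mathbb H).$$
Put $a_1=(1+a)/2\ge0$, $a_3=b$ and $a_2=1-a_1-a_3$. Then $u'(z)=\log\Delta(\sum z_ja_j)$ agrees with $u$ on
$$\Sigma=\{z\in\mathbb H^3:z_3=z_2+i\}.$$

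A compactly supported measure on $\mathbb R$ is determined by the values on $\mathbb H$ of the integral in (13). Evaluating at the points $(z,z,z+i)$ and $(z,z-i,z)$ of $\Sigma$ shows that $a_3$ has law $\mu_{(0,0,1)}$ and that $-a_2$ has law $\mu_{(0,-1,0)}$. Thus $a_2,a_3\ge0$, and $(a_j)$ is a partition of unity.

Now $u$ and $u'$ are both pluriharmonic on $\mathbb H^3$. By log-homogeneity, they agree on the nonempty open set $\mathbb H^3\cap\mathbb C^\times\Sigma$. Hence they agree on $\mathbb H^3$.

Lift $(a_j)$ to matrix partitions of unity. Their determinant functions converge pointwise to $F$ along the ultrafilter. These functions are increasing, homogeneous of degree one, and equal to $1$ at $\mathbf1$, so they are locally equicontinuous on $(0,\infty)^3$. A subsequence therefore converges locally uniformly to $F$. ∎

## 6. Three operators: proof of Theorem C

We use the failure of Connes' embedding conjecture in the following form.

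**Fact.** *There are projections $p_1,\dots,p_d$ in a tracial algebra $(N,\tau_N)$ whose Gram matrix $(\tau_N(p_jp_k))$ is not the Gram matrix of projections in any matrix ultraproduct.*

Indeed, Dykema and Paulsen [DP] showed that Connes' conjecture is equivalent to the following statement: the Gram matrix of every finite family of partitions of $1$ into projections, in any tracial algebra, is a limit of Gram matrices of such families in finite-dimensional tracial algebras. By [JNVWY], some family violates this. List its members as $p_1,\dots,p_d$. Projections in a matrix ultraproduct with the same Gram matrix would satisfy the same orthogonality and sum relations, by faithfulness of the trace. Lifting them would give the forbidden approximation.

Say that two self-adjoint tuples have the *same pencil laws* if corresponding real linear combinations have the same law.

**Lemma 5.** *Suppose two tuples have the same pencil laws. Let $h,x$ be real linear combinations of the first, and let $h',x'$ be the corresponding combinations of the second. Assume that $h$ has finite spectrum. If $e,e'$ are the spectral projections of $h,h'$ at the same point, then*
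$$\tau(e)=\tau(e'),\qquad\tau(ex)=\tau(e'x'),\qquad\tau(exex)=\tau(e'x'e'x').$$

*Proof.* The elements $h,h'$ have the same law, hence the same finite spectrum. This gives the first identity. For large real $z$ and small real $t$,
$$\tau\log(z-h-tx)=\tau\log(z-h'-tx').$$
Differentiate once and twice at $t=0$. It follows that the rational functions $\tau((z-h)^{-1}x)$ and $\tau\big(((z-h)^{-1}x)^2\big)$ equal their primed versions. Compare the residues of the first function and the double-pole coefficients of the second. ∎

In $M_d(\mathbb C)\otimes N$, with matrix units $E_{jk}$, define
$$a=\sum_jjE_{jj}\otimes1,\qquad b=\frac1d\sum_{j,k}E_{jk}\otimes1,\qquad c=\sum_jE_{jj}\otimes p_j.$$

Suppose that (1) holds. We first reduce to bounded sequences. If $L>\|a\|$ and $2k\ge p\geq1$, then
$$\limsup_n\operatorname{tr}\big(|X_n|^p1_{(L,\infty)}(|X_n|)\big)\le L^p(\|a\|/L)^{2k}.$$
The right side tends to zero as $k\to\infty$. The same argument applies to $Y_n$ and $Z_n$. By Hölder's inequality, we may truncate all three sequences without affecting (1).

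We thus obtain $a',b',c'$ in a matrix ultraproduct $Q$ with the same pencil laws as $a,b,c$. In particular, $b'$ and $c'$ are projections, $\tau(b')=1/d$, and $a'=\sum_j je_j$ for projections $e_j$ with sum $1$.

*Recovering the matrix units.* Lemma 5 gives
$$\tau(e_j)=d^{-1},\qquad\tau(e_jb')=d^{-2},\qquad\tau(e_jb'e_jb')=d^{-3}.$$
Hence $\|e_jb'e_j-e_j/d\|_2^2=0$. So $v_j=\sqrt d\,e_jb'$ satisfies $v_jv_j^*=e_j$. The projection $v_j^*v_j\le b'$ has trace $1/d$, so it equals $b'$.

The elements $v_jv_k^*=d\,e_jb'e_k$ are therefore matrix units. They identify $Q$ with $M_d(\mathbb C)\otimes Q_0$, where $Q_0=b'Qb'$ is a matrix ultraproduct with normalized trace $\tau_0$. Under this identification, $a'$ and $b'$ are given by the same formulas as $a$ and $b$.

*Recovering the projections.* Lemma 5 also gives
$$\sum_j\|e_jc'e_j\|_2^2=\|c\|_2^2=\|c'\|_2^2.$$
So $c'$ is block diagonal: $c'=\sum_jE_{jj}\otimes q_j$ with projections $q_j\in Q_0$. Comparing $\tau(e_jc')$ with its unprimed version gives $\tau_0(q_j)=\tau_N(p_j)$.

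*Recovering the Gram matrix.* Fix $j\ne k$. The element $a+(k-j)c$ has finite spectrum, and its spectral projection at $k$ is
$$e=E_{jj}\otimes p_j+E_{kk}\otimes(1-p_k).$$
Direct computation gives
$$d^3\tau(ebeb)=\tau_N\big((p_j+1-p_k)^2\big)=1+3\tau_N(p_j)-\tau_N(p_k)-2\tau_N(p_jp_k).$$
The same formula holds for the primed triple, with $q_j,q_k$ in place of $p_j,p_k$. By Lemma 5, $\tau_0(q_jq_k)=\tau_N(p_jp_k)$. This contradicts the Fact, so (1) is impossible.

For the last assertion of Theorem C, consider the partition of unity
$$a_1=\frac a{3d},\qquad a_2=\frac b3,\qquad a_3=\frac c3,\qquad a_4=1-a_1-a_2-a_3.$$
If $\Delta(\sum x_ja_j)$ were a limit of its matrix counterparts, a partition of unity $(a_j')$ in a matrix ultraproduct would give the same function. Expanding $\tau\log(1+\sum_{j\le3}y_ja_j)$ at $y=0$ would then show that $(a_1,a_2,a_3)$ and $(a_1',a_2',a_3')$ have the same pencil laws. We have just excluded this. ∎

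## 7. Unitary orbits: proof of Theorem D

For self-adjoint $x$, let $t\mapsto\lambda_t(x)$ be its *spectral scale*: the nonincreasing right-continuous function on $(0,1)$ with the same law as $x$. Let $\lambda^{(n)}(x)\in\mathbb R^n$ list its averages over the intervals $((i-1)/n,i/n)$, $1\le i\le n$.

Bercovici and Li [BL] proved that, for self-adjoint $x,y\in R^\omega$, the vectors $\lambda^{(n)}(x)$, $\lambda^{(n)}(y)$, $\lambda^{(n)}(x+y)$ satisfy Horn's inequalities. By the theorem of Klyachko and Knutson–Tao (see [Fu]), they are the eigenvalue lists of Hermitian matrices $X$, $Y$, $X+Y$.

**Lemma 6.** *Let $x_1,\dots,x_k$ be self-adjoint elements of a matrix ultraproduct with $\sum x_j\ge0$. Let $y_1,\dots,y_k$ be self-adjoint elements of a $\mathrm{II}_1$ factor $M$, where $y_j$ has the law of $x_j$. For every $\varepsilon>0$ there are unitaries $u_j\in M$ with $\sum u_jy_ju_j^*\ge-\varepsilon1$.*

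*Proof.* Apply to all $x_j$ and $y_j$ a step function $h$ with $t\le h(t)\le t+\varepsilon/(2k)$. At a cost of $\varepsilon/2$, this reduces us to elements with finite spectra. Write
$$\lambda_t(x_j)=c_j+\sum_{l=1}^Lc_{jl}1_{(0,\theta_l)}(t),\qquad c_{jl}\ge0,\quad0<\theta_1<\dots<\theta_L<1.\tag{14}$$

Apply the result quoted above to successive partial sums, conjugating the matrices to match at each step. For each $n$ we get Hermitian $X_j\in M_n(\mathbb C)$ with eigenvalues $\lambda^{(n)}(x_j)$ and $\sum X_j\ge0$.

Fix a small $\eta\in(0,1/2)$. Call $n$ *good* if $|n\theta-d(n)|_\infty<\eta$ for some $d(n)\in\mathbb Z^L$. Then $0\le d_1(n)\le\dots\le d_L(n)\le n$. Replacing $\theta$ by $d(n)/n$ in (14) changes each of the $n$ averages by at most $\eta\sum_lc_{jl}$. Adjusting the eigenvalues of $X_j$ accordingly gives matrices $Y_j^{(n)}$ with these modified spectral scales and
$$\sum_jY_j^{(n)}\ge-\eta\sum_{j,l}c_{jl}\,1.\tag{15}$$

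We claim that $\theta$ is a finite convex combination of vectors $d(n)/n$ with $n$ good. The closure of $\{n\theta:n\ge1\}$ in $\mathbb R^L/\mathbb Z^L$ is a closed subgroup. Near zero it coincides with a linear subspace $\mathcal V\subset\mathbb R^L$. So, for small $\eta$, the errors $n\theta-d(n)$ form a dense subset of $\mathcal V\cap(-\eta,\eta)^L$. Their convex hull contains zero, say
$$\sum_i\alpha_i\big(n_i\theta-d(n_i)\big)=0,\qquad\alpha_i>0.$$
The claim follows, with weights $\beta_i$ proportional to $\alpha_in_i$.

Give $\bigoplus_iM_{n_i}(\mathbb C)$ the trace with weights $\beta_i$, and embed it in $M$ preserving the unit and the trace. The law described by (14) is an affine function of the ordered vector $\theta$. Hence $\bigoplus_iY_j^{(n_i)}$ has exactly the law of $y_j$.

In a finite factor, self-adjoint elements with the same finitely supported law are unitarily equivalent. Taking $\eta$ small in (15) completes the proof. ∎

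*Proof of Theorem D.* For a matrix factor the conclusion is the hypothesis.

For a $\mathrm{II}_1$ factor, take $a',b'$ from Corollary 1 and apply the hypothesis to their representing matrices. This gives unitaries $U_j$ in the matrix ultraproduct such that the elements
$$x_j=U_jf_j(s_ja'+t_jb')U_j^*$$
satisfy $\sum x_j\ge0$. Each $x_j$ has the law of $f_j(s_ja+t_jb)$, so Lemma 6 applies.

For general $M$, we argue as in the proof of [BH, Theorem 3.1]. Take the central decomposition $M=\int^\oplus M_\xi\,d\xi$ into finite factors. For almost every $\xi$, the spectra of $a_\xi,b_\xi$ lie in $I,J$. Hence the set of unitary $k$-tuples in $M_\xi$ satisfying the required inequality is nonempty.

After splitting the base, we may assume that the field of Hilbert spaces is constant. Membership in $M_\xi$, unitarity and the inequality are each given by countably many measurable conditions on matrix coefficients. So these sets have a measurable graph, and the measurable selection theorem gives measurable fields $\xi\mapsto u_{j,\xi}$. The unitaries $u_j=\int^\oplus u_{j,\xi}\,d\xi$ satisfy the inequality. ∎

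## References

[BCDLT] H. Bercovici, B. Collins, K. Dykema, W. S. Li, D. Timotin, *Intersections of Schubert varieties and eigenvalue inequalities in an arbitrary finite factor*, J. Funct. Anal. 258 (2010).

[BL] H. Bercovici, W. S. Li, *Eigenvalue inequalities in an embeddable factor*, Proc. Amer. Math. Soc. 134 (2006).

[BH] J.-C. Bourin, F. Hiai, *Anti-norms on finite von Neumann algebras*, Publ. Res. Inst. Math. Sci. 51 (2015).

[Br] L. G. Brown, *Lidskii's theorem in the type II case*, in Geometric Methods in Operator Algebras (Kyoto, 1983), Longman, 1986.

[CD] B. Collins, K. Dykema, *A linearization of Connes' embedding problem*, New York J. Math. 14 (2008).

[Di] T. H. Dinh, *Fixed-occurrence cases of the shuffle-word-embedding conjecture*, arXiv:2611.12498 (2026).

[DP] K. Dykema, V. Paulsen, *Synchronous correlation matrices and Connes' embedding conjecture*, J. Math. Phys. 57 (2016).

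[DS] J. Duval, N. Sibony, *Polynomial convexity, rational convexity, and currents*, Duke Math. J. 79 (1995).

[Fu] W. Fulton, *Eigenvalues, invariant factors, highest weights, and Schubert calculus*, Bull. Amer. Math. Soc. 37 (2000).

[GKVW] A. Grinshpan, D. S. Kaliuzhnyi-Verbovetskyi, V. Vinnikov, H. J. Woerdeman, *Stable and real-zero polynomials in two variables*, Multidimens. Syst. Signal Process. 27 (2016); arXiv:1306.6655.

[He] O. Heinävaara, *Tracial joint spectral measures*, Invent. Math. 239 (2025); arXiv:2310.03227.

[Hö] L. Hörmander, *An Introduction to Complex Analysis in Several Variables*, 3rd ed., North-Holland, 1990.

[JNVWY] Z. Ji, A. Natarajan, T. Vidick, J. Wright, H. Yuen, $\mathrm{MIP}^*=\mathrm{RE}$, arXiv:2001.04383.

[Kn] G. Knese, *Global bounds on stable polynomials*, arXiv:1708.01699.

[LS] E. H. Lieb, R. Seiringer, *Equivalent forms of the Bessis–Moussa–Villani conjecture*, J. Stat. Phys. 115 (2004).

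[PRT] L. Păunescu, F. Rădulescu, A. Thom, *The Bessis–Moussa–Villani conjecture in finite von Neumann algebras*, arXiv:2611.23122 (2026).

[PW] J. E. Pascoe, H. J. Woerdeman, *The degree one Laguerre–Pólya class and the shuffle-word-embedding conjecture*, Canad. Math. Bull. 67 (2024).

[St] H. R. Stahl, *Proof of the BMV conjecture*, Acta Math. 211 (2013).
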